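\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TRR{\RR\{t\}}
\def\TCC{\CC\{t\}}
\def\TRRp{{\TRR_{+}}}
\def\Id{\mathrm{Id}}

\newtheorem{prop}{Proposition}
\newtheorem{Lemma}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{IFT}{The Implicit Function Theorem}

\begin{document}

\title{Hives and Vinnikov Polynomials by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Vinnikov polynomial is the determinant of $xX+yY+zZ$ for three positive definite matrices $X$, $Y$ and $Z$. Speyer proved that, over the field of Puiseux series, the leading exponents of its coefficients form a hive, and that every ternary form with positive coefficients whose leading exponents form a strict hive is a Vinnikov polynomial. His proof and the shorter one of Br\"and\'en both obtain the matrices from the general existence theorem for determinantal representations of hyperbolic curves. We give a short, self-contained proof in which the matrices come from a weighted Pascal's triangle. It needs only linear algebra and one application of the implicit function theorem.
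\end{abstract}

\section{Introduction}

Horn's problem is to describe the spectra of three Hermitian matrices which add up to zero. Knutson and Tao \cite{KT} answered it in terms of triangular arrays of numbers called hives. Speyer \cite{Spe} found a natural source for these arrays: they record the orders of magnitude of the coefficients of $\det(xX+yY+zZ)$, when $X$, $Y$ and $Z$ are positive definite. From this fact and a theorem of Klyachko he recovered the Knutson--Tao criterion. (See \cite{MPW} for a recent and quite different route to that criterion.) The purpose of this paper is to give a simple proof of Speyer's theorem.

Let $\TCC$ be the field of Puiseux series in $t^{-1}$ which converge for large $t$, and let $\TRR$ be the subfield with real coefficients. A real series is \emph{positive} if its leading coefficient is, and the positive series form the set $\TRRp$. The largest exponent of $t$ occurring in $f$ is written $l(f)$. Fix $n \geq 1$. A form of degree $n$ is a \emph{Vinnikov polynomial} if it equals $\det(xX+yY+zZ)$ for some positive definite Hermitian $n \times n$ matrices over $\TCC$.

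\begin{MT}[Speyer]
Let $F=\sum_{i+j+k=n} F_{ijk}\, x^i y^j z^k$ with every $F_{ijk} \in \TRRp$, and put $h_{ijk}=l(F_{ijk})$.
\begin{enumerate}
\item If $h$ is a strict hive, then $F$ is a Vinnikov polynomial. The three matrices may be taken real and symmetric.
\item If $F$ is a Vinnikov polynomial, then $h$ is a hive.
\end{enumerate}
\end{MT}

The remainder of this section fixes notation and compares our argument with earlier ones. The whole proof is contained in Sections~\ref{Matrices} and~\ref{Proof}.

\subsection{Hives}

Let $\Delta_n$ be the set of $a=(a_1,a_2,a_3) \in \ZZ_{\geq 0}^3$ with $a_1+a_2+a_3=n$, and let $e_1$, $e_2$, $e_3$ be the unit vectors. From now on the variables are $x_1$, $x_2$, $x_3$, and we write $F=\sum_{a \in \Delta_n} F_a x^a$. The letters $(p,q,r)$ always stand for one of the triples $(1,2,3)$, $(2,3,1)$, $(3,1,2)$, so that $p$ determines $q$ and $r$.

A function $h : \Delta_n \to \RR$ is a \emph{hive} if the rhombus inequality
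\begin{equation} \label{rhombus}
h_{d+2e_p}+h_{d+e_q+e_r} \leq h_{d+e_p+e_q}+h_{d+e_p+e_r}
\end{equation}
holds for all $d \in \Delta_{n-2}$ and all $p$. It is a \emph{strict hive} if equality never occurs.

It helps to draw $\Delta_n$ as the vertex set of a triangle cut into $n^2$ small triangles. Then $u \in \Delta_{n-1}$ labels the upward triangle with corners $u+e_1$, $u+e_2$, $u+e_3$, and $d \in \Delta_{n-2}$ labels the downward triangle whose three neighbors are the upward triangles $d+e_1$, $d+e_2$, $d+e_3$.

\subsection{Vinnikov Curves and Earlier Proofs}

Speyer proves both parts by way of the real curve $F=0$. He finds its topology by Viro's patchworking, and then applies Vinnikov's theorem \cite{Vin}, which recognizes the smooth curves with a definite determinantal representation by their nested ovals.

The simplest earlier proof we know is Br\"and\'en's \cite[Section 4]{Bra}. For part (1) he shows that $F$ is stable, using Hutchinson's criterion for real roots, a continuity argument for complex zeros and Tarski's principle. Part (2) is a case of his general theorem on valuations of stable polynomials. To pass from stable polynomials to determinants he uses the Helton--Vinnikov theorem \cite{HV,LPR}. Le Texier \cite{LeT} gives another treatment of the stability criterion, for curves with nonsingular tropical limit.

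On each of these routes the matrices themselves must come from a representation theorem for hyperbolic curves. That theorem now has more accessible proofs, based on Dixon's construction \cite{PV}, on factorization of positive matrix polynomials \cite{GKVW} or on class groups \cite{Han}, but it remains the deepest step. We do not use it in any form. We also have no need for patchworking, stability or Tarski's principle.

\subsection{Power Series}

Set $l(0)=-\infty$. Then $l(fg)=l(f)+l(g)$, and $l(f+g) \leq \max(l(f),l(g))$ with equality when $f, g \geq 0$. We write $o(1)$ for a series $f$ with $l(f)<0$, and also for a vector, matrix or polynomial whose entries or coefficients are all of this kind. By the binomial series, a positive series has a positive square root. Hence the Gram--Schmidt process works as usual, and the positive definite matrices over $\TCC$ are exactly the matrices $CC^*$ with $C$ invertible.

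Besides linear algebra, we use only the following textbook result; see \cite[Chapter 2]{KP}.

\begin{IFT}
Let $\Phi(c,s)$ be a real analytic map from a neighborhood of $(c^0,0) \in \RR^M \times \RR$ to $\RR^M$. Suppose that $\Phi(c^0,0)=0$ and that $\partial \Phi/\partial c$ is invertible at this point. Then there is a vector $c(s)$ of convergent real power series with $c(0)=c^0$ and $\Phi(c(s),s)=0$.
\end{IFT}

\subsection{The Method and Its Sources}

To an array $b=(b_a)_{a \in \Delta_n}$ of positive series we attach an explicit Vinnikov polynomial $G(b)$. When $l(b)$ is a strict hive, we show that its coefficients are $b_a^2(1+o(1))$. The equations $G(b)=F$ are therefore diagonal to leading order, and the implicit function theorem solves them. This proves part (1).

The recurrence behind $G(b)$ is taken from Fock and Goncharov's coordinates on triples of flags \cite[Section 9]{FG}. Goncharov and Shen \cite{GS} interpreted the rhombus inequalities in those coordinates, and Lemma~\ref{Rows} is an analogue for quadratic forms of their passage from flags to lattices. Hives have also been realized by valuations of minors, by Kamnitzer \cite{Kam}, and by weights of paths in planar networks, by Alekseev, Podkopaeva and Szenes \cite{APS}. Those results realize a given array of exponents, whereas part (1) asks us to realize a given polynomial. What we add is the computation of leading terms in Proposition~\ref{Leading} and its use for that purpose.

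Our proof of part (2) contains no new idea. It is the exchange property of minors which underlies the valuated matroids of Dress and Wenzel \cite{DW}, applied in a way that is standard in discrete convex analysis \cite{Mur}. We give it in full.

\section{Three Matrices from a Hive} \label{Matrices}

Throughout this section $b=(b_a)_{a \in \Delta_n}$ is an array of elements of $\TRRp$, and $\epsilon_0, \ldots, \epsilon_{n-1}$ is the standard basis of $\TRR^n$.

\subsection{The Construction}

We place a vector $v_u \in \TRR^n$ on each upward triangle $u \in \Delta_{n-1}$. Along the side $u_3=0$ put $v_u=b_{u+e_1}\epsilon_{u_1}$. Fill in the remaining rows one at a time, as in Pascal's triangle, by solving for $v_{d+e_3}$ in
\begin{equation} \label{Pascal}
b_{d+e_2+e_3}\, v_{d+e_1}+b_{d+e_1+e_3}\, v_{d+e_2}+b_{d+e_1+e_2}\, v_{d+e_3}=0 \qquad (d \in \Delta_{n-2}).
\end{equation}

These relations are symmetric in the three directions, and may equally well be solved for $v_{d+e_r}$. So, for each $r$, every $v_u$ is a linear combination of the $n$ vectors on the side $u_r=0$, with coefficients given by integer Laurent polynomials in the $b_a$. In particular this is true of $\epsilon_0,\ldots,\epsilon_{n-1}$, and the vectors on each side form a basis. On the side $u_r=0$ the coordinate $u_p$ takes each of the values $0,\ldots,n-1$ once. We may therefore define invertible matrices $A_1$, $A_2$, $A_3$ by
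\begin{equation} \label{DefA}
A_p v_u=b_{u+e_p}\, \epsilon_{u_p} \qquad \text{whenever } u_r=0.
\end{equation}
Their entries are again given by integer Laurent polynomials in the $b_a$, and $A_1=\Id$. Set
$$G(b)=\sum_{a \in \Delta_n} G_a(b)\, x^a=b_{n00}^2 \det\left(x_1 A_1^{\top}A_1+x_2 A_2^{\top}A_2+x_3 A_3^{\top}A_3\right).$$
This is a Vinnikov polynomial with real symmetric matrices, since the scalar can be absorbed by multiplying the first column of each $A_p$ by $b_{n00}$. Each $G_a$ is an integer Laurent polynomial in the entries of $b$, and $G_{n00}(b)=b_{n00}^2$.

\medskip
\noindent\textbf{Example:} Let $n=2$, and let $b_a$ be $\eta$ at the three corners of $\Delta_2$ and $1$ at the three midpoints. Then $v_{100}+v_{010}+v_{001}=0$. In the basis $v_{100}$, $v_{010}$, the forms $A_p^{\top}A_p$ have matrices
$$\begin{pmatrix} \eta^2 & 0 \\ 0 & 1 \end{pmatrix}, \qquad
\begin{pmatrix} 1+\eta^2 & -\eta^2 \\ -\eta^2 & \eta^2 \end{pmatrix}, \qquad
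\begin{pmatrix} 1 & -1 \\ -1 & 1+\eta^2 \end{pmatrix},$$
and $G(b)=\eta^2(x_1^2+x_2^2+x_3^2)+(1+\eta^2+\eta^4)(x_1x_2+x_2x_3+x_3x_1)$. Here $l(b)$ is a strict hive exactly when $\eta=o(1)$.

\subsection{The Leading Terms}

We first show that (\ref{DefA}), imposed on one side only, holds approximately everywhere.

\begin{Lemma} \label{Rows}
If $l(b)$ is a strict hive, then for all $p$ and all $u \in \Delta_{n-1}$,
$$A_p v_u=b_{u+e_p}\left(\pm\epsilon_{u_p}+o(1)\right).$$
\end{Lemma}

\begin{proof}
Put $y_u=A_p v_u/b_{u+e_p}$. We use induction on $u_r$, starting from (\ref{DefA}). Applying $A_p$ to (\ref{Pascal}) and dividing by $b_{d+e_p+e_q}b_{d+e_p+e_r}$ gives
$$y_{d+e_r}=-\,y_{d+e_q}-\frac{b_{d+2e_p}\, b_{d+e_q+e_r}}{b_{d+e_p+e_q}\, b_{d+e_p+e_r}}\; y_{d+e_p}.$$
The strict rhombus inequality says that the fraction is $o(1)$. By induction, the entries of $y_{d+e_p}$ have $l \leq 0$ and $y_{d+e_q}=\pm\epsilon_{d_p}+o(1)$. Hence $y_{d+e_r}=\mp\epsilon_{d_p}+o(1)$.
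\end{proof}

\begin{prop} \label{Leading}
If $l(b)$ is a strict hive, then $G_a(b)=b_a^2\,(1+o(1))$ for all $a \in \Delta_n$.
\end{prop}

\begin{proof}
The assertion holds at $(n,0,0)$, and every point of $\Delta_n$ can be reached from there along sides of upward triangles. So it is enough to fix $u \in \Delta_{n-1}$ and show that, if the assertion holds at one corner of $u$, it holds at all three. We do this by finding a basis in which the three forms $A_m^{\top}A_m$ are nearly diagonal.

For $w \in \Delta_{n-1}$ and $m=1,2,3$, put $\lambda_m(w)=b_{w+e_m}/b_{u+e_m}$. Define the \emph{$p$th arm} to be the row of upward triangles
$$w=u+k(e_q-e_p), \qquad 1 \leq k \leq u_p,$$
which leads from $u$ to the side $w_p=0$. Each step outward along this arm goes from $d+e_p$ to $d+e_q$ for some $d \in \Delta_{n-2}$, and so multiplies $\lambda_p$, $\lambda_r$ and $\lambda_q$ respectively by the three fractions in
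$$l\left(\frac{b_{d+e_p+e_q}}{b_{d+2e_p}}\right) > l\left(\frac{b_{d+e_q+e_r}}{b_{d+e_p+e_r}}\right) > l\left(\frac{b_{d+2e_q}}{b_{d+e_p+e_q}}\right).$$
Both comparisons are strict rhombus inequalities. As every $\lambda_m(u)$ is $1$, it follows that
\begin{equation} \label{Arm}
\lambda_m(w)/\lambda_p(w)=o(1) \qquad \text{for $w$ in the $p$th arm and $m \neq p$.}
\end{equation}

Let $P$ be the matrix whose columns are $v_u$ and, for each $p$ and each $w$ in the $p$th arm, $v_w/\lambda_p(w)$. There are $1+u_1+u_2+u_3=n$ columns. Put $B_m=A_mP/b_{u+e_m}$. By Lemma~\ref{Rows}, the column of $B_m$ indexed by $u$ is $\pm\epsilon_{u_m}+o(1)$, and the column indexed by $w$ in the $p$th arm is
$$\frac{\lambda_m(w)}{\lambda_p(w)}\left(\pm\epsilon_{w_m}+o(1)\right).$$
This is $o(1)$ if $p \neq m$, by (\ref{Arm}). If $p=m$ it is $\pm\epsilon_{w_m}+o(1)$, where $w_m$ runs through $u_m-1,\ldots,0$. Thus $B_m^{\top}B_m$ is, up to $o(1)$, the diagonal matrix with ones at $u$ and along the $m$th arm, and zeros elsewhere. Consequently
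$$\det\left(x_1B_1^{\top}B_1+x_2B_2^{\top}B_2+x_3B_3^{\top}B_3\right)=(x_1+x_2+x_3)\,x^u+o(1).$$

The left side is obtained from $G(b)$ by replacing each $x_m$ with $x_m/b_{u+e_m}^2$ and multiplying by $(\det P/b_{n00})^2$. Comparing coefficients of $x^{u+e_m}$ gives
$$\kappa\,\frac{G_{u+e_m}(b)}{b_{u+e_m}^2}=1+o(1), \qquad \text{where } \kappa=\left(\frac{\det P}{b_{n00}}\right)^2\,\prod_{p=1}^3 b_{u+e_p}^{-2u_p}$$
does not depend on $m$. If the assertion holds at one corner $u+e_m$, then $\kappa=1+o(1)$, and so it holds at all three.
\end{proof}

\section{Proof of the Main Theorem} \label{Proof}

Recall the setting: $F=\sum_{a \in \Delta_n} F_a x^a$ has coefficients in $\TRRp$, and $h_a=l(F_a)$.

\subsection{A Strict Hive Gives a Vinnikov Polynomial}

Let $h$ be a strict hive. It suffices to solve $G(b)=F$ with every $b_a$ positive. Choose a positive integer $N$ so that every $F_a$ and every $t^{h_a/2}$ is a Laurent series in $s=t^{-1/N}$. Then $F_a=t^{h_a}f_a(s)$, where $f_a$ is a convergent power series with $f_a(0)>0$. Substitute $b_a=c_a t^{h_a/2}$ for all $a$, with unknowns $c=(c_a)$, and write
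$$G_a(b)=t^{h_a}g_a(c,s).$$
Here $g_a$ is a Laurent polynomial in $c$ and $s$ with integer coefficients.

Whenever the entries of $c$ are positive real numbers, $l(b)=h/2$ is a strict hive, and Proposition~\ref{Leading} says that $g_a(c,s)-c_a^2$ contains only positive powers of $s$. A Laurent polynomial in $c$ which vanishes on the positive orthant is zero, so the same is true identically in $c$. Thus $g_a$ is a polynomial in $s$, and $g_a(c,0)=c_a^2$.

The system
$$g_a(c,s)-f_a(s)=0 \qquad (a \in \Delta_n)$$
is therefore analytic near the point $c_a=\sqrt{f_a(0)}$, $s=0$, and is satisfied there. Its Jacobian with respect to $c$ at this point is diagonal, with nonzero entries $2\sqrt{f_a(0)}$. The Implicit Function Theorem gives a solution in convergent real power series $c_a(s)$ with positive constant terms. Then $b_a=c_a(s)\,t^{h_a/2}$ lies in $\TRRp$, and $G(b)=F$. \qed

\subsection{A Vinnikov Polynomial Gives a Hive}

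Let $F=\det(\sum x_p C_pC_p^*)$, and form the $n \times 3n$ matrix $(C_1 \mid C_2 \mid C_3)$. Give color $p$ to the column indices in the $p$th block. For a set $S$ of $n$ column indices, let $[S]$ be the corresponding minor, and say that $S$ has \emph{type} $a \in \Delta_n$ if it has $a_p$ elements of color $p$ for each $p$. By the Cauchy--Binet formula, $F_a$ is the sum of $[S]\overline{[S]}$ over all $S$ of type $a$. These terms are nonnegative, so
\begin{equation} \label{Max}
h_a=2\max\{\, l([S]) : S \text{ has type } a \,\}.
\end{equation}
Call $S$ \emph{optimal} if it attains the maximum for its type; in that case $[S] \neq 0$.

Fix $d \in \Delta_{n-2}$ and $p$. Among optimal sets $S$ of type $d+2e_p$ and $T$ of type $d+e_q+e_r$, choose a pair with $|S \cap T|$ as large as possible. Since $S$ has more elements of color $p$ than $T$ does, there is a $\sigma \in S \setminus T$ of color $p$. Expand column $\sigma$ in the columns of $T$ by Cramer's rule, and substitute the result into $[S]$. This gives
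$$[S]\,[T]=\sum_{\tau \in T \setminus S} \pm\,[S-\sigma+\tau]\,[T-\tau+\sigma].$$
So for some $\tau \in T \setminus S$, the sets $S'=S-\sigma+\tau$ and $T'=T-\tau+\sigma$ satisfy
\begin{equation} \label{Exchange}
l([S])+l([T]) \leq l([S'])+l([T']).
\end{equation}

If $\tau$ had color $p$, then $S'$ and $T'$ would have the types of $S$ and $T$, and (\ref{Exchange}) would force both to be optimal. This is impossible, as $|S' \cap T|>|S \cap T|$. So $\tau$ has color $q$ or $r$, and the types of $S'$ and $T'$ are $d+e_p+e_q$ and $d+e_p+e_r$ in some order. Now (\ref{Max}) and (\ref{Exchange}) give the rhombus inequality (\ref{rhombus}). \qed

\section{Connection to Flags and Honeycombs}

Nothing in this section is needed for the proof; it explains where the two choices made in Section~\ref{Matrices} come from.

Take three ordered bases of an $n$-dimensional space, in general position. For $a \in \Delta_n$, wedge together the first $a_1$, $a_2$ and $a_3$ vectors of the three bases. After fixing a volume form this is a scalar $b_a$, one of the coordinates of \cite{FG}. The same recipe applied to $u \in \Delta_{n-1}$ gives an element $v_u$ of the $(n-1)$st exterior power, and (\ref{Pascal}) is, up to signs, the three-term Pl\"ucker relation among these. The fractions in the proof of Lemma~\ref{Rows} are the summands of the potential of \cite{GS}.

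The rescaling $x_m \mapsto x_m/b_{u+e_m}^2$ in Proposition~\ref{Leading} centers the picture at the vertex of the honeycomb dual to the triangle $u$. Patchworking uses the same rescaling to see that the curve is close to the line $x_1+x_2+x_3=0$ there. The three arms show that the matrix pencil degenerates along with the curve: it tends to a diagonal pencil with one entry $x_1+x_2+x_3$ and with $u_m$ entries equal to $x_m$.

\section{Future Directions}

We have constructed one representation of $F$. Over the complex numbers, the positive definite Hermitian representations of a smooth Vinnikov curve, up to equivalence, form a torus of dimension $\binom{n-1}{2}$; see \cite{Vin,Spe}. This number is also the number of hexagons in the honeycomb, which suggests the following.

\begin{question}
Multiply the coefficients in (\ref{Pascal}) by series of absolute value one, and replace transposes by conjugate transposes. When $h$ is a strict hive, does every positive definite representation of $F$ arise in this way, up to equivalence?
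\end{question}

\end{document}
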